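\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,bbm,hyperref}
\usepackage[margin=1in]{geometry}

\renewcommand{\proofname}{\bf Proof}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\I{\mathbbm{1}}
\def\FF{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp rates of convergence for overshoots]{Sharp rates of convergence for overshoots\\ of non-arithmetic random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the Markov chain of overshoots of a zero mean random walk approaches its stationary distribution when the increments have no smoothness. They are only assumed to be non-arithmetic and to satisfy a tail condition, which holds in every stable domain of attraction of index $\alpha\in(1,2]$. For every starting point, we bound the Kolmogorov and Wasserstein distances to stationarity from above and below in terms of the characteristic function of the increments. The bounds identify the exact exponent of polynomial decay; for example, the rate is $n^{-m+o(1)}$ for almost every law with $m$ atoms. The decay is exponential under Cram\'er's condition, and this condition is necessary and sufficient for a spectral gap in $L^2$. The key step, proved by exchanging two long pieces of the path, is that the $n$-th and $(n+1)$-th overshoots are within $O(1/n)$ in total variation.
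\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent identically distributed real random variables, and consider the random walk $S_n:=S_0+X_1+\ldots+X_n$. We suppose throughout that the law of $X_1$ is {\it non-arithmetic}, i.e.\ is not carried by $d\Z$ for any $d>0$, and that
\begin{equation}\label{eq:A}
\E|X_1|<\infty,\qquad \E X_1=0,\qquad \limsup_{r\to\infty}\frac{r\,\E[|X_1|;|X_1|>r]}{\E[X_1^2;|X_1|\le r]}<\infty .
\end{equation}
The last condition holds if the variance is finite, and more generally in the domain of attraction of any stable law of index $\alpha\in(1,2]$; see Feller~\cite[Section~XVII.5]{Feller}. The times
$$
T_0:=0,\qquad T_n:=\inf\{k>T_{n-1}:S_{k-1}<0\le S_k\},\quad n\in\N,
$$
at which the walk crosses zero upwards are a.s.\ finite. The {\it overshoots} $O_n:=S_{T_n}$ form a Markov chain.

Mijatovi\'c and Vysotsky~\cite[Theorem~1]{MV} showed that this chain has the stationary distribution
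$$
\pi_+(dy):=c_1\P(X_1>y)\,dy,\qquad y\ge0,\qquad\text{where } c_1:=2/\E|X_1|.
$$
They proved convergence to $\pi_+$ in total variation for {\it spread out} increments, meaning that some sum $X_1+\ldots+X_k$ has an absolutely continuous component. They also obtained a geometric rate when such increments have finite variance or are attracted to a stable law with jumps of both signs. For all other non-arithmetic laws, such as the one carried by $\{-1,\sqrt2\}$ or the centred Cantor law, the distribution of $O_n$ started from a point stays singular to $\pi_+$, and the theory of Harris chains does not apply. For this case, \cite[Section~5.2]{MV} conjectures weak convergence and leaves open two quantitative problems: a spectral gap in $L^2(\pi_+)$, and estimates in a Wasserstein distance. Uniqueness and ergodicity of $\pi_+$ are proved in~\cite{MV2}, without a rate. The same obstacle for switching random walks is described by Vysotsky~\cite{V}, and the related results of Lovas and R\'asonyi~\cite{LR} and Peign\'e et al.~\cite{PPV} need a lattice or an absolutely continuous component.

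We solve both quantitative problems under~\eqref{eq:A}. The conjectured convergence follows for these walks, but our subject is its speed. The speed is determined by how close the characteristic function $\varphi(\xi):=\E e^{i\xi X_1}$ comes to $1$, as measured by
$$
\delta(R):=\min_{1\le\xi\le R}|1-\varphi(\xi)|>0 .
$$
For increments of finite variance, our main result (Theorem~\ref{thm:rate}) says that about $\delta(R)^{-1/2}$ up-crossings are necessary and sufficient to come within distance $1/R$ of $\pi_+$, from any starting point. The upper bound loses a factor $\log R$ in time and an arbitrarily small power of $R$ in accuracy. It therefore gives the exact exponent of polynomial decay, and it gives exponential decay under {\it Cram\'er's condition}
\begin{equation}\label{eq:Cramer}
\limsup_{\xi\to\infty}|\varphi(\xi)|<1;
\end{equation}
see Corollary~\ref{cor}. We also show that~\eqref{eq:Cramer} is equivalent to a spectral gap in $L^2(\pi_+)$ (Theorem~\ref{thm:gap}).

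Arithmetic conditions of this kind are familiar from the renewal theorem (Stone~\cite{Stone}, Carlsson~\cite{Carlsson}), the local limit theorem (Breuillard~\cite{Breuillard}), and walks on the circle (Su~\cite{Su}). Those problems are diagonalized by the Fourier transform. Ours is not, because time is counted in up-crossings, and their number is a discontinuous function of the path. To deal with this, we prove that the laws of $O_n$ and $O_{n+1}$ differ by $O(1/n)$ in total variation (Theorem~\ref{thm:Ritt}), so that the transition operator of the chain is a {\it Ritt operator}. Qualitative statements of this type go back to the zero--two law of Ornstein and Sucheston~\cite{OS}, and Dungey~\cite{Dungey} obtained the Ritt property for chains sampled at independent heavy-tailed times. The times $T_n$ are not independent of the walk. We use instead that two long pieces of the path can be exchanged without moving its endpoint. Permutations of finitely many increments were used in~\cite{MV} to prove irreducibility.

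Section~\ref{sec:rate} states the main result and reduces it to three estimates, which are proved in Sections~\ref{sec:Ritt} and~\ref{sec:Poisson}. Section~\ref{sec:gap} treats the spectral gap. Section~\ref{sec:remarks} discusses entrances into an interval and the questions that remain open.

\section{Rate of convergence without smoothness assumptions}\label{sec:rate}

\subsection{Setting and results}
We write $\P_x$ and $\E_x$ when $S_0=x$. Put $Kf(x):=\E_xf(O_1)$ for $x\in\R$, and let $L_k:=\max\{n:T_n\le k\}$ be the number of up-crossings by time $k$. The positive constants $c,C$ may change from line to line. They depend only on the law of $X_1$ and on parameters declared fixed. The notation $\asymp$ means that the ratio of the two sides lies between two such constants.

Define the continuous function
$$
a(r):=r/\E\min\{X_1^2,r|X_1|\},\qquad r\ge1.
$$
One should think of $ra(r)$ as the time the walk needs to travel distance $r$, and of $a(r)$ as the number of up-crossings made in that time. For a.e.\ $r$,
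$$
ra'(r)/a(r)=\E[X_1^2;|X_1|\le r]/\E\min\{X_1^2,r|X_1|\}.
$$
Hence~\eqref{eq:A} yields a $\beta\in(0,1)$ such that
\begin{equation}\label{eq:scaling}
cu^\beta\le a(ur)/a(r)\le u,\qquad u,r\ge1.
\end{equation}
Fix $\gamma\in(0,\beta)$, and put $w(x):=(1+|x|)^\gamma$ and $\|f\|_w:=\sup_x|f(x)|/w(x)$.

We record three consequences of~\eqref{eq:A}, all valid for $r\ge1$. First,
\begin{equation}\label{eq:phi}
\Re(1-\varphi(1/r))\asymp|1-\varphi(1/r)|\asymp\frac1{ra(r)}.
\end{equation}
The upper bound follows from $|e^{iy}-1-iy|\le2\min\{y^2,|y|\}$. The lower bound follows from $1-\cos y\ge y^2/3$ on $[-1,1]$ for large $r$, and from non-arithmeticity for bounded $r$. Second, splitting the integral at $\xi=1/r$ and using~\eqref{eq:scaling} and~\eqref{eq:phi},
\begin{equation}\label{eq:int}
\int_0^1\frac{\xi^\kappa\,d\xi}{(ra(r))^{-1}+|1-\varphi(\xi)|}\asymp a(r)r^{-\kappa},\qquad\kappa\in\{0,\gamma\}.
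\end{equation}
Third, we have $\E[X_1^2;|X_1|\le r]\le r/a(r)$ and $\E[|X_1|;|X_1|>r]\le1/a(r)$. Summing the latter bound over dyadic multiples of $r$ gives, for $Y:=1+|X_1|$,
\begin{equation}\label{eq:moment}
\E\bigl[Y^{1+\gamma}\min\{1,Y/r\}\bigr]\le Cr^\gamma/a(r).
\end{equation}

The {\it relaxation time at resolution} $1/R$ is the non-decreasing function
$$
\tau(R):=\int_0^1\frac{d\xi}{\delta(R)+|1-\varphi(\xi)|}\ge\frac14,\qquad R\ge1.
$$
By~\eqref{eq:int}, $\tau(R)\asymp\delta(R)^{-1/2}$ when the variance is finite. In the domain of attraction of an $\alpha$-stable law, $a$ is regularly varying of index $\alpha-1$, so $\tau(R)=\delta(R)^{-1+1/\alpha+o(1)}$ as $\delta(R)\to0$.

Let $\Delta_n(x)$ be the distance between $\P_x(O_n\in\cdot)$ and $\pi_+$. This may be either the Kolmogorov distance or the Wasserstein distance with cost $\min\{1,|y-y'|\}$. Our results hold for both choices.

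\begin{theorem}\label{thm:rate}
Let $X_1$ be non-arithmetic and satisfy~\eqref{eq:A}.

{\rm(a)} For every $\eta\in(0,1)$ there is a $C>0$ such that for all $x\in\R$ and $R\ge2$,
$$
\Delta_n(x)\le Cw(x)R^{-1+\eta}\qquad\text{whenever}\quad n\ge C\tau(R)\log R.
$$

{\rm(b)} For every $x\in\R$ there is a $c>0$ such that for all $R\ge2$,
$$
\Delta_n(x)\ge cR^{-1}\qquad\text{whenever}\quad 1\le n\le c\tau(R).
$$
\end{theorem}

Note that $\tau$ is bounded if and only if~\eqref{eq:Cramer} holds. Sufficiency is clear. If~\eqref{eq:Cramer} fails, choose $\xi_k$ such that $\xi_{k+1}-\xi_k\to\infty$ and $\varphi(\xi_k)$ tends to a point of the unit circle. Then $e^{i\xi_kX_1}$ tends to this point in $L^2$, so $\varphi(\xi_{k+1}-\xi_k)\to1$.

The factor $\log R$ in~(a) cannot be removed. Indeed, if $X_1$ has atoms at $\pm1$ and an absolutely continuous component, then $\tau$ is bounded while $\P_0(O_n=0)\ge c^n$.

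\begin{cor}\label{cor}
Under the assumptions of Theorem~\ref{thm:rate}, the following holds for every $x\in\R$.

{\rm(a)} Condition~\eqref{eq:Cramer} implies $\Delta_n(x)\le Cw(x)e^{-cn}$.

{\rm(b)} If $X_1$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$, then
$$
\liminf_{n\to\infty}\frac{-\log\Delta_n(x)}{\log n}=\frac{\alpha}{(\alpha-1)\theta},\quad\text{where}\quad\theta:=\limsup_{\xi\to\infty}\frac{-\log|1-\varphi(\xi)|}{\log\xi}\in[0,\infty].
$$

{\rm(c)} Let $X_1$ take $m\ge2$ values $y_1,\ldots,y_m$ with positive probabilities $p_1,\ldots,p_m$. Then $\inf_{n\ge1}n^m\Delta_n(x)>0$. For Lebesgue-a.e.\ probability vector $p$ and a.e.\ $y$ in the hyperplane $p\cdot y=0$, we have $\Delta_n(x)=n^{-m+o(1)}$.
\end{cor}

For example, part~(a) applies to the centred Cantor law, for which $\varphi(\xi)=\prod_{k\ge1}\cos(3^{-k}\xi)$ has modulus at most $\cos(1/3)$ when $\xi\ge1$.

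\subsection{Proof of Theorem~\ref{thm:rate}}
We use three estimates. The first compares consecutive overshoots.

\begin{theorem}\label{thm:Ritt}
Under the assumptions of Theorem~\ref{thm:rate}, for all Borel functions $f$ with $\|f\|_w<\infty$ and all $n\in\N$,
$$
\|K^nf\|_w\le C\|f\|_w\qquad\text{and}\qquad\|K^nf-K^{n+1}f\|_w\le\frac Cn\|f\|_w.
$$
\end{theorem}

The second estimate gives approximate solutions of the Poisson equation for $K$, and needs some notation. Put $\hat f(\xi):=\int e^{-i\xi y}f(y)\,dy$, and call the support of the distribution $\hat f$ the {\it spectrum} of $f$. Let $H^s$ be the Sobolev space with squared norm $\int(1+\xi^2)^s|\hat f(\xi)|^2d\xi$. Fix a smooth $\chi\ge0$ supported in $[-1,1]$ with $\int\chi=1$, and define the local norms
$$
\|f\|_{s,t}:=\|f\chi_t\|_{H^s},\qquad\text{where }\chi_t:=\chi(\cdot-t),\quad t\in\R.
$$
Note that $f=\int f\chi_t\,dt$ and $\|f(\cdot+y)\|_{s,t}=\|f\|_{s,t+y}$. For a fixed $s\in(0,1/2)$ and $B\ge1$, let $\FF_B$ be the set of real continuous functions $f$ of polynomial growth that have spectrum in $[-B,B]$ and satisfy $\|f\|_{s,t}\le w(t)$ for all $t$.

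\begin{proposition}\label{prop:Poisson}
Fix $s\in(0,1/2)$. For every $B\ge1$ and $f\in\FF_B$ there is a function $g\in C\tau(2B)\FF_{2B}$ such that
$$
Kf-\pi_+(f)\le g-Kg+CB^{-1/2-s}\quad\text{on }\R.
$$
\end{proposition}

For the third estimate, let $\zeta_r$ be a geometric random variable on $\{0,1,\ldots\}$ with mean $ra(r)$, independent of the walk.

\begin{proposition}\label{prop:count}
There is a $c_0\in(0,1)$ such that $\P_x(L_{\zeta_r}\ge c_0a(r))\ge c_0$ whenever $1+|x|\le c_0r$.
\end{proposition}

As in Esseen's smoothing method, we will bound test functions from both sides by functions of bounded spectrum. Fix an even Schwartz function $\rho$ with $\I_{[-1/4,1/4]}\le\hat\rho\le\I_{[-1/2,1/2]}$, and put
$$
\rho_B(y):=B\rho(By),\qquad\bar\rho(y):=\int_{|u|\ge|y|}|\rho(u)|\,du,\qquad b:=\rho^2*(1+|\cdot|)^{-4}.
$$
Then $b$ has spectrum in $[-1,1]$, $b(y)\asymp(1+|y|)^{-4}$, $|b'|\le Cb$, and $\bar\rho w\le Cb$.

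\begin{lemma}\label{lem:Bernstein}
Fix $s\in(0,1/2)$. For $B\ge1$ and $f\in\FF_B$,
$$
\|b(B\,\cdot)\|_{s,t}\le CB^{s-1/2}(1+|t|)^{-4}\qquad\text{and}\qquad\|f\|_w\le CB^{1/2-s}.
$$
\end{lemma}

\begin{proof}
The first bound is immediate for $s=0$ and $s=1$, and H\"older's inequality gives it in between. For the second, take a smooth $\tilde\chi$ with $\I_{[-1,1]}\le\tilde\chi\le\I_{[-2,2]}$. Since $f=f*\rho_{8B}$,
$$
|f(y)|\le C\int\|f\|_{s,t}\,\|\tilde\chi(\cdot-t)\rho_{8B}(y-\cdot)\|_{H^{-s}}\,dt.
$$
The last norm is always at most $C\|\rho_{8B}\|_{H^{-s}}\le CB^{1/2-s}$. For $|y-t|>3$ it is also at most $C|y-t|^{-4}$, by comparison with the $L^2$ norm.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rate}]
\underline{The upper bound.} Take $s:=(1-\eta)/2$ and put
$$
D(n,B):=\sup_{f\in\FF_B}\|K^nf-\pi_+(f)\|_w,\qquad n\ge0.
$$
We have $\pi_+(w)<\infty$ by~\eqref{eq:moment}, so Lemma~\ref{lem:Bernstein} and Theorem~\ref{thm:Ritt} give $D(n,B)\le CB^{1/2}$. Applying $K^{n+m}$ to the inequality of Proposition~\ref{prop:Poisson}, we get
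$$
K^{n+m+1}f-\pi_+(f)\le(K^m-K^{m+1})(K^ng-\pi_+(g))+CB^{-1/2-s}.
$$
The same argument applies to $-f$. Hence, by Theorem~\ref{thm:Ritt},
\begin{equation}\label{eq:recursion}
D(n+m+1,B)\le\frac{C\tau(2B)}mD(n,2B)+CB^{-1+\eta/2}.
\end{equation}
Let $B:=R^{1-\eta/2}$ and $j:=\lfloor\frac\eta2\log_2R\rfloor$, so that $2^jB\le R$. Let $m:=\lceil2^{4/\eta}C\tau(R)\rceil$ with $C$ from~\eqref{eq:recursion}. Iterating~\eqref{eq:recursion} $j$ times, we obtain
\begin{equation}\label{eq:D}
D(n,B)\le C2^{-4j/\eta}R^{1/2}+CB^{-1+\eta/2}\le CR^{-1+\eta}
\end{equation}
for all $n\ge j(m+1)$. Note that $j(m+1)\le C\tau(R)\log R$.

Both distances are suprema of $|K^nf(x)-\pi_+(f)|$ over functions $f:\R\to[0,1]$ that are either indicators of half-lines or $1$-Lipschitz. The variation measure $|df|$ of such a function gives mass at most $1$ to every unit interval, and
$$
|f-f*\rho_B|(y)\le\int\bar\rho(B(y-z))\,|df|(dz)\le C\int b(B(y-z))\,|df|(dz)=:e(y).
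$$
The Fourier transform of $f\chi_t$ is bounded by $C/(1+|\xi|)$, so $\|f\|_{s,t}\le C$ because $s<1/2$. Together with Lemma~\ref{lem:Bernstein}, this shows that the functions $f*\rho_B\pm e$ belong to $C\FF_B$. They enclose $f$. Moreover, $\pi_+(e)\le C/B$, since $e$ has integral at most $C/B$ over every unit interval and $\pi_+$ has a bounded non-increasing density on $[0,\infty)$. Thus $\Delta_n(x)\le Cw(x)D(n,B)+C/B$, and~\eqref{eq:D} proves~(a).

\underline{The lower bound.} Choose $\xi\in[1,R]$ with $|1-\varphi(\xi)|=\delta(R)$. Let $\eps\in(0,1)$ be a constant, specified below. We may assume that there is an $r\ge(1+|x|)/c_0$ with $ra(r)=\eps/\delta(R)$. Otherwise $\tau(R)$ is bounded by a constant depending on $x$ and $\eps$, and the claim is void for small $c$. By~\eqref{eq:int}, $a(r)\ge c\eps\tau(R)$, so it suffices to consider $n\le c_0a(r)$. For such $n$, Proposition~\ref{prop:count} gives $\P_x(T_n\le\zeta_r)\ge c_0$.

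Put $T:=\min\{T_n,\zeta_r\}$. Dynkin's formula reads
$$
\E_xe^{i\xi(S_T-x)}-1=(\varphi(\xi)-1)\,\E_x\sum_{k<T}e^{i\xi(S_k-x)},
$$
whence $\E_x[1-\cos\xi(S_T-x)]\le\delta(R)\E\zeta_r=\eps$. By Theorem~\ref{thm:Ritt}, there is an $A>0$ depending on $x$ such that $\P_x(O_n>A)\le c_0/4$ for all $n$. The function
$$
f(y):=\bigl(1-\dist(y,[0,A])\bigr)^+\bigl(1-\eps^{-1/2}(1-\cos\xi(y-x))\bigr)^+
$$
then satisfies $\E_xf(O_n)\ge3c_0/4-\eps^{1/2}$. It vanishes outside a periodic set of period at most $2\pi$ and relative density at most $C\eps^{1/4}$, so $\pi_+(f)\le C\eps^{1/4}$. Fix $\eps$ so small that $\E_xf(O_n)-\pi_+(f)\ge c_0/2$. The total variation and the Lipschitz constant of $f$ are at most $C(1+A)R$, which proves~(b) for both distances.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}
For~(a), take $R=e^{cn}$ in Theorem~\ref{thm:rate}(a).

For~(b), note that $\omega:=(1-1/\alpha)\theta$ equals $\limsup_{R\to\infty}\log\tau(R)/\log R$. If $\omega'>\omega$, then Theorem~\ref{thm:rate}(a) with $R=n^{1/\omega'}$ gives $\Delta_n(x)=O(n^{-(1-\eta)/\omega'})$. If $0<\omega'<\omega$, then $\tau(R)\ge R^{\omega'}$ for arbitrarily large $R$, and Theorem~\ref{thm:rate}(b) with $n=\lfloor cR^{\omega'}\rfloor$ gives $\limsup_nn^{1/\omega'}\Delta_n(x)>0$.

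For~(c), expand the exponentials in $\varphi$ and use $p\cdot y=0$. This gives
$$
|1-\varphi(\xi)|\le C\bigl(|\xi y-2\pi k|^2+|p\cdot k|\bigr),\qquad k\in\Z^m.
$$
If $k$ is a nearest lattice point to $\xi y/2\pi$, the reverse inequality holds with another constant: the real part of $1-\varphi(\xi)$ controls the first term, and the imaginary part then controls the second.

For small $\eps$, the symmetric convex set
$$
\{k\in\R^m:|p\cdot k|\le\eps^2,\ \dist(k,\R y)\le\eps,\ 2\pi|k\cdot y|\le R|y|^2\}
$$
has volume at least $cR\eps^m$. By Minkowski's theorem, it contains a non-zero lattice point $k$ when $\eps=CR^{-1/m}$. Then $\xi:=2\pi k\cdot y/|y|^2$ satisfies $|\xi|\le R$ and $|1-\varphi(\xi)|\le CR^{-2/m}$. As $R\to\infty$, this $\xi$ stays away from zero, so $|\xi|\to\infty$ by non-arithmeticity. Hence $\tau(R)\ge cR^{1/m}$, and Theorem~\ref{thm:rate}(b) gives the first claim.

For the second claim, restrict $(p,y)$ to a compact set on which $|y|$ and all $p_i$ are positive. Suppose that $|1-\varphi(\xi)|\le\eps^2$ for some $\xi\in[R,2R]$, with $R$ large. Then some $k\in\Z^m$ with $|k|\asymp R$ satisfies $|p\cdot k|\le C\eps^2$ and $\dist(y,\R k)\le C\eps/R$. For a given $k$, such pairs $(p,y)$ have measure at most $C(\eps^2/R)(\eps/R)^{m-2}$. The sum over $k$ is at most $CR\eps^m$. Take $\eps=R^{-1/m-\eta}$ and let $R$ run through the powers of $2$. By the Borel--Cantelli lemma, almost every law is non-arithmetic and has $\theta\le2/m$. It remains to apply~(b) with $\alpha=2$. \qed

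\section{Distance between consecutive overshoots}\label{sec:Ritt}

\subsection{Occupation measures}
We allow stopping times to depend on an independent randomization. For a stopping time $T$, put
$$
G_Tf(x):=\E_x\sum_{k=0}^{T-1}f(S_k),\qquad G_T(x,A):=G_T\I_A(x).
$$
Let $I_y:=[y,y+1]$, $H_A:=\inf\{k\ge0:S_k\in A\}$, and $\sigma_r:=\inf\{k\ge0:|S_k|>r\}$. Define
$$
Vf(y):=\I(y<0)\,\E[f(y+X_1);y+X_1\ge0],\qquad W(y):=\E[w(X_1);|X_1|\ge|y|].
$$
By the Markov property, $Kf=G_{T_1}Vf$ and $\E_xL_T=G_TV1(x)$. We have $V1\le Vw\le W$. By~\eqref{eq:moment},
\begin{equation}\label{eq:W}
W(y)\le\frac{C(1+|y|)^{\gamma-1}}{a(1+|y|)},\qquad\text{and hence}\qquad G_TW(x)\le C\sup_yG_T(x,I_y).
\end{equation}
Finally, for every bounded set $A$ there is a $k_0\in\N$ such that
\begin{equation}\label{eq:access}
\inf_{x\in A}\P_x(L_{k_0}\ge2)>0.
\end{equation}
To see this, choose $\eps>0$ such that both $[\eps,1/\eps]$ and $[-1/\eps,-\eps]$ are charged by the law of $X_1$, and require each step to lie in the one of these intervals that points towards the opposite half-line.

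\begin{lemma}\label{lem:local}
For all $r\ge1$ and $x,y\in\R$,
$$
G_{\zeta_r}(x,I_y)\le Ca(r)\qquad\text{and}\qquad G_{\sigma_r}(x,I_y)\le Ca(r).
$$
Moreover, there is a symmetric compact interval $J_0$ such that $G_{\zeta_r}(x,J_0)\ge ca(r)$ whenever $1+|x|\le cr$.
\end{lemma}

\begin{proof}
By Fourier inversion,
$$
G_{\zeta_r}b(x)=\frac1{2\pi}\int_{-1}^1\frac{e^{i\xi x}\hat b(\xi)\,d\xi}{(ra(r))^{-1}+1-\varphi(\xi)}.
$$
This is at most $Ca(r)$ by~\eqref{eq:phi} and~\eqref{eq:int}. The first bound follows because $\I_{I_y}\le Cb(\cdot-y)$.

We have $|e^{i\xi x}\hat b(\xi)-\hat b(0)|\le C|\xi|^\gamma w(x)$, so the same two estimates give
$$
G_{\zeta_r}b(x)\ge(c-Cw(x)r^{-\gamma})a(r).
$$
By the first bound, the part of $b$ outside a sufficiently long interval $J_0$ contributes at most $ca(r)/2$. This proves the last claim.

Now let $T$ be the hitting time of a set. Then
\begin{equation}\label{eq:restart}
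G_T(x,I_y)\le Ca(r)\Big/\inf_{z\in I_y}\P_z(T\le\zeta_r).
\end{equation}
Indeed, wait for a visit to $I_y$, run the walk for an independent copy of $\zeta_r$, and repeat. The expected number of rounds begun before $T$ is at most the reciprocal of the infimum, and each round has at most $Ca(r)$ visits on average. For $M\ge1$ and every $z$,
$$
\P_z(\sigma_r>\zeta_{Mr})\le\P_z(|S_{\zeta_{Mr}}|\le r)=\frac{G_{\zeta_{Mr}}(z,[-r,r])}{Mr\,a(Mr)}\le\frac CM.
$$
Taking $M$ large and using~\eqref{eq:restart} with $Mr$ in place of $r$, we get the bound for $\sigma_r$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:count}]
By Lemma~\ref{lem:local} and~\eqref{eq:W}, $\ell:=\sup_x\E_xL_{\zeta_r}\le Ca(r)$. The strong Markov property at the times $T_n$ and the lack of memory of $\zeta_r$ give $\E_xL_{\zeta_r}^2\le\ell+2\ell^2\le Ca(r)^2$. By~\eqref{eq:access}, a visit to $J_0$ before $\zeta_r$ is followed, with probability at least $c$, by an up-crossing within $k_0$ steps and no later than $\zeta_r$. Hence $k_0\E_xL_{\zeta_r}\ge cG_{\zeta_r}(x,J_0)\ge ca(r)$ when $1+|x|\le cr$. The claim follows from the Paley--Zygmund inequality.
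\end{proof}

\begin{lemma}\label{lem:Green}
Put $J:=J_0+[-1,1]$. For $T=H_J$ and for $T=T_1$,
$$
G_T(x,I_y)\le Ca(1+\min\{|x|,|y|\})\qquad\text{and}\qquad G_TW(x)\le Cw(x).
$$
\end{lemma}

\begin{proof}
We have $G_{\zeta_r}(z,J_0)\le\P_z(H_{J_0}\le\zeta_r)\sup_xG_{\zeta_r}(x,J_0)$. So Lemma~\ref{lem:local} gives $\P_z(H_{J_0}\le\zeta_r)\ge c$ when $1+|z|\le cr$, and by~\eqref{eq:restart},
\begin{equation}\label{eq:GJ0}
G_{H_J}(x,I_y)\le G_{H_{J_0}}(x,I_y)\le Ca(1+|y|).
\end{equation}
A path that avoids $J$ still avoids $J_0$ after a shift by at most $1$. Using this and the duality of the walks $S$ and $-S$ with respect to the Lebesgue measure, we get
$$
G_{H_J}(x,I_y)\le\int_x^{x+1}G_{H_{J_0}}(z,[y,y+2])\,dz=\int_y^{y+2}G_{H_{J_0}}(-z,-I_x)\,dz\le Ca(1+|x|),
$$
where the last step is~\eqref{eq:GJ0}. This proves the first bound for $H_J$.

For $T_1$, split the path at its visits to $J$:
$$
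G_{T_1}(x,I_y)\le G_{H_J}(x,I_y)+G_{T_1}(x,J)\Bigl(1+\sup_{z\in J}\E G_{H_J}(z+X_1,I_y)\Bigr).
$$
The second term is bounded by a constant. Indeed, $G_{T_1}(x,J)\le C$ by~\eqref{eq:access}, while $a(r)\le Cr$ and $\E|X_1|<\infty$. Finally, for both choices of $T$, by~\eqref{eq:W} and~\eqref{eq:scaling},
\[
G_TW(x)\le C\sum_{k\ge1}\frac{a(\min\{k,1+|x|\})}{a(k)}k^{\gamma-1}\le Cw(x).\qedhere
\]
\end{proof}

\subsection{The exchange argument}
We need two facts about the displacement of the walk. First, if $M\ge1$ and $T$ is a stopping time with $\E_xT\le Mra(r)$, then
\begin{equation}\label{eq:max}
\E_x\max_{k\le T}|S_k-x|\le4Mr.
\end{equation}
To see this, split each increment according to whether its modulus exceeds $r$, and centre both parts. The small parts contribute at most $2r\sqrt M$ by Doob's $L^2$ inequality, and the large parts at most $2Mr$ by Wald's identity. Second, the walk can go far with few up-crossings.

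\begin{lemma}\label{lem:escape}
Fix $\eps>0$ and $M\ge1$. Then $\P_x(L_{\sigma_{Mr}}\le\eps a(r))\ge c$ for all $x$ and all sufficiently large $r$.
\end{lemma}

\begin{proof}
For $\kappa\in(0,1)$ and $r\ge1/\kappa$, Lemma~\ref{lem:local} gives $\E_xL_{\sigma_{\kappa r}}\le C\kappa^\beta a(r)$. Fix $\kappa$ such that $L_{\sigma_{\kappa r}}\le\eps a(r)$ with probability at least $1/2$. It remains to show that the walk started at $y$, with $\kappa r<|y|\le Mr$, leaves $[-Mr,Mr]$ without changing sign with probability at least $c$.

We treat $y>0$; the other case is symmetric. Let $T$ be the exit time from $(0,Mr]$. By Lemma~\ref{lem:local}, $\E_yT\le Cra(r)$. For $M'\ge1$, Wald's identity gives
\begin{align*}
\kappa r\le\E_yS_T&\le(M+M')r\,\P_y(S_T>Mr)+\E_yT\cdot\E[X_1;X_1>M'r]\\
&\le(M+M')r\,\P_y(S_T>Mr)+Cr(M')^{-\beta}.
\end{align*}
Choose $M'$ so that the last term is at most $\kappa r/2$.
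\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Ritt}]
By Lemma~\ref{lem:Green}, $K$ is a bounded operator on the Banach space of complex Borel functions with finite norm $\|\cdot\|_w$. We use the following theorem of Lyubich~\cite{Lyubich} and Nagy and Zem\'anek~\cite{NZ}. If a bounded operator $K$ on a complex Banach space has spectral radius at most $1$ and
\begin{equation}\label{eq:resolvent}
\|(1-zK)^{-1}\|\le C/|1-z|,\qquad|z|<1,
\end{equation}
then $\sup_n\|K^n\|<\infty$ and $\sup_nn\|K^n-K^{n+1}\|<\infty$.

Let $|z|<1$, and let $f$ be bounded with $|f|\le w$. The function $u:=\sum_{n\ge1}z^nK^nf$ is bounded, and we will show that $\|u\|_w\le C/|1-z|$. This suffices. Indeed, taking $z\in(0,1)$ and $f\uparrow w$ shows that the spectral radius is at most $1$, and then~\eqref{eq:resolvent} follows by dominated convergence.

For any a.s.\ finite stopping time $T$, the strong Markov property gives
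\begin{equation}\label{eq:Markov}
\bigl|u(x)-\E_x[z^{L_T}u(S_T)]\bigr|\le G_TW(x).
\end{equation}
Put $u^*:=\sup_J|u|$. The time $H_J$ is a.s.\ finite by recurrence, so~\eqref{eq:Markov} and Lemma~\ref{lem:Green} imply
\begin{equation}\label{eq:ustar}
|u|\le u^*+Cw.
\end{equation}
It remains to bound $u^*$.

For each $x\in J$ we will construct, on one probability space, finitely many copies of the walk started at $x$. Each copy will have its own stopping time $T$, and all of them will stop at the same random point $S^*$. Let $Z$ be the arithmetic mean of $z^{L_T}$ over the copies. The construction will satisfy
\begin{equation}\label{eq:goal}
\E|Z|\le1-c,\qquad\E w(S^*)\le\frac C{|1-z|},\qquad G_TW(x)\le\frac C{|1-z|}\ \text{ for each copy},
\end{equation}
uniformly in $x$ and $z$. Averaging~\eqref{eq:Markov} over the copies and using~\eqref{eq:ustar}, we then get $u^*\le(1-c)u^*+C/|1-z|$, as required.

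\underline{The case of $z$ close to $1$.} Let $r$ be large, and put $M:=8/c_0$. Take two independent sequences of increments. The block $\mathsf A$ consists of the first $\zeta_r$ terms of the first sequence. The block $\mathsf B$ consists of the terms of the second sequence up to the first time when $x$ plus their sum leaves $[-Mr,Mr]$. The first copy of the walk uses $\mathsf A$, then $\mathsf B$, and then fresh increments. The second uses $\mathsf B$, then $\mathsf A$, and then fresh increments. Both are random walks with the correct law by the strong Markov property. We stop them at the end of the two blocks, where their positions coincide. Let $L'$ and $L''$ be their respective numbers of up-crossings by that time.

The bounds of Lemma~\ref{lem:local} are uniform in $y$, so they apply to each block after an independent shift in space. Hence for both copies $\sup_yG_T(x,I_y)\le Ca(r)$, and also $\E T\le Cra(r)$. By~\eqref{eq:W} and~\eqref{eq:max},
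\begin{equation}\label{eq:cost}
G_TW(x)\le Ca(r),\qquad\E L'\le Ca(r),\qquad\E w(S^*)\le Cr^\gamma\le Ca(r).
\end{equation}

Consider two independent events. The first is that $\mathsf A$ started at $x$ makes at least $c_0a(r)$ up-crossings and that its partial sums stay in $[-Mr,Mr]$. It has probability at least $c_0/2$ by Proposition~\ref{prop:count} and~\eqref{eq:max}. The second is that $\mathsf B$ started at $x$ makes at most $c_0a(r)/2$ up-crossings. It has probability at least $c$ by Lemma~\ref{lem:escape}. If both occur, then $L'\ge c_0a(r)$. Also $L''\le c_0a(r)/2$, because in the second copy $\mathsf A$ starts too far from zero to cross it. By~\eqref{eq:cost} and Markov's inequality, there is a constant $C_0$ such that
$$
\P\bigl(c_0a(r)/2\le L'-L''\le C_0a(r)\bigr)\ge c
$$
for all $x\in J$ and all large $r$.

If $|1-z|\le\eps_0$ for a sufficiently small constant $\eps_0$, we can choose such an $r$ with $C_0a(r)|\log z|=1$. On the above event, $c\le|(L'-L'')\log z|\le1$, and therefore $|1-z^{L'-L''}|\ge c$. For complex $v$ with $|v|\le1$, the parallelogram law gives
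\begin{equation}\label{eq:para}
|1+v|\le2-|1-v|^2/4.
\end{equation}
Thus $|Z|=|z^{L'}+z^{L''}|/2\le1-c$ on this event. Since $a(r)\asymp1/|1-z|$, this and~\eqref{eq:cost} prove~\eqref{eq:goal}.

\underline{The case $|1-z|>\eps_0$.} Take $k_0$ from~\eqref{eq:access} for the set $J$. As the copies, use the $k_0!$ walks obtained by permuting $X_1,\ldots,X_{k_0}$, and let $T:=k_0$. The last two bounds in~\eqref{eq:goal} are clear.

With probability at least $c$, the original order gives two or more up-crossings. The increasing order gives at most one. A transposition of adjacent increments moves one point of the path, so it changes the number of up-crossings by at most one. Hence on this event some order gives exactly one up-crossing and another gives exactly two. By~\eqref{eq:para}, $|Z|\le1-\eps_0^2/(4k_0!)$ there, which proves~\eqref{eq:goal}.
\end{proof}

\section{The Poisson equation}\label{sec:Poisson}

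Let $u$ be a real continuous integrable function with spectrum in $[-R,R]$, where $R\ge1$. Suppose that for some $N<\infty$,
\begin{equation}\label{eq:low}
|\hat u(\xi)|\le N|\xi|^{-1-\gamma}|1-\varphi(\xi)|,\qquad0<|\xi|\le1.
\end{equation}
This forces $\int u=0$, by~\eqref{eq:scaling} and~\eqref{eq:phi}. Define $g:=g_0+g_1$, where
\begin{equation}\label{eq:g}
g_0(x):=\frac1{2\pi}\int_{|\xi|\le1}\frac{(e^{i\xi x}-1)\hat u(\xi)}{1-\varphi(\xi)}\,d\xi,\qquad g_1(x):=\frac1{2\pi}\int_{|\xi|>1}\frac{e^{i\xi x}\hat u(\xi)}{1-\varphi(\xi)}\,d\xi.
\end{equation}
The function $g$ is real and has spectrum in $[-R,R]$. Directly from~\eqref{eq:low},
\begin{equation}\label{eq:g0}
|g_0|\le CNw\qquad\text{and}\qquad|g_0'|\le CN.
\end{equation}

\begin{lemma}\label{lem:Poisson}
We have $G_{T_1}u=g-Kg$ on $\R$. Moreover, for a fixed $s\in[0,1/2)$,
$$
\sup_t\|g_1\|_{s,t}\le C\tau(R)\int\|u\|_{s,t}\,dt.
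$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Green}, any smooth function $q$ satisfies
\begin{equation}\label{eq:dRi}
G_{T_1}|q|(x)\le Ca(1+|x|)(\|q\|_{L^1}+\|q'\|_{L^1}).
\end{equation}
This is finite for $q=u$, since $u=u*\rho_{8R}$. Suppose first that $\hat u$ vanishes near zero. Then $g$ is bounded and $g(y)-\E g(y+X_1)=u(y)$, so the identity follows by optional stopping at $T_1$. In general, apply this to $u-u*\rho_\eps$ and let $\eps\to0$. Since $\int u=0$, both $u*\rho_\eps$ and its derivative tend to zero in $L^1$, and the left-hand sides converge by~\eqref{eq:dRi}. The right-hand sides converge by dominated convergence, in view of~\eqref{eq:g0} and $Kw\le Cw$.

For the second claim, we first note that $|1-\varphi|^{1/2}$ is subadditive. This follows by the Cauchy--Schwarz inequality from
$$
1-\varphi(\xi+\xi')=(1-\varphi(\xi))+(1-\varphi(\xi'))-\E(1-e^{i\xi X_1})(1-e^{i\xi'X_1}).
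$$
Let $I\subset[1,R]$ be a closed interval of length at most $1$, and let $\xi_0$ minimize $|1-\varphi|$ on $I$. For $\xi\in I$, subadditivity gives $|1-\varphi(\xi-\xi_0)|\le4|1-\varphi(\xi)|$. Therefore
\begin{equation}\label{eq:window}
\int_I\frac{d\xi}{|1-\varphi(\xi)|}\le\int_I\frac{5\,d\xi}{\delta(R)+|1-\varphi(\xi-\xi_0)|}\le10\tau(R).
\end{equation}
The same bound holds on $-I$.

Next, if $q$ is supported in $[t-1,t+1]$, then $q=q\tilde\chi(\cdot-t)$ with $\tilde\chi$ as in Lemma~\ref{lem:Bernstein}. Taking Fourier transforms and using the Cauchy--Schwarz inequality, we get $\sup_{I_k}|\hat q|^2\le C\int|\hat q(\xi)|^2(1+|\xi-k|)^{-4}d\xi$. Hence
\begin{equation}\label{eq:PP}
\sum_{k\in\Z}(1+|k|)^{\pm2s}\sup_{I_k}|\hat q|^2\le C\|q\|_{H^{\pm s}}^2.
\end{equation}
For a real Schwartz function $\psi$, write $u=\int u\chi_{t'}\,dt'$ to obtain
$$
\Bigl|\int g_1\chi_t\psi\Bigr|\le\int dt'\int_{1<|\xi|\le R}\frac{|\widehat{u\chi_{t'}}(\xi)|\,|\widehat{\chi_t\psi}(\xi)|}{|1-\varphi(\xi)|}\,d\xi\le C\tau(R)\|\chi_t\psi\|_{H^{-s}}\int\|u\|_{s,t'}\,dt'.
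$$
In the last step we split the inner integral into unit intervals and used~\eqref{eq:window}, the Cauchy--Schwarz inequality, and~\eqref{eq:PP}. Since $\|\chi_t\psi\|_{H^{-s}}\le C\|\psi\|_{H^{-s}}$, the claim follows by duality.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:Poisson}]
The bounds $\|f\|_{s,t}\le w(t)$ and~\eqref{eq:moment} give $|\pi_+(f)|\le C$. After subtracting this constant, we may assume that $\pi_+(f)=0$ and $f\in C\FF_B$. Write $X:=\max\{X_1,0\}$. We have $Kf=G_{T_1}v$, where
\begin{equation}\label{eq:v}
v(y):=Vf(y)=\E\bigl[\I_{[-X,0)}(y)f(y+X)\bigr],\qquad\int v=\pi_+(f)/c_1=0.
\end{equation}
We will bound $v$ from above by a function of bounded spectrum. Put
$$
\tilde v(y):=\E\bigl[(\I_{[-X,0)}*\rho_B)(y)f(y+X)\bigr].
$$
At the point $y$, the indicator differs from its convolution by at most $\bar\rho(By)+\bar\rho(B(y+X))$. By Lemma~\ref{lem:Bernstein}, $|f(y+X)|\le CB^{1/2-s}w(y+X)$, and $w(y+X)$ is at most both $w(By)w(X)$ and $w(B(y+X))$. Hence, for every $y$,
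$$
|v(y)-\tilde v(y)|\le e(y):=CB^{1/2-s}\bigl(b(By)+\E\,b(B(y+X))\bigr).
$$
Define
$$
\kappa:=\int(\tilde v+e)\Big/\int b\qquad\text{and}\qquad u:=\tilde v+e-\kappa b.
$$
Then $u$ has spectrum in $[-2B,2B]$, $\int u=0$, and $v\le u+\kappa b$. Since $\int v=0$, we also have $0\le\kappa\le C\int e\le CB^{-1/2-s}$.

We now estimate the local norms of $u$. For $0\le s<1/2$, multiplication by the indicator of an interval is a bounded operator on $H^s$, uniformly over all intervals; see Strichartz~\cite{Strichartz}. Writing $d(t):=\dist(t,[-X,0])$, we thus have
$$
\|\I_{[z-X,z)}f(\cdot+X)\|_{s,t}\le Cw(X)w(d(t))\,\I(d(t)\le1+|z|),\qquad z\in\R.
$$
Integrate this against $|\rho_B(z)|\,dz$ to bound $\tilde v$, and use Lemma~\ref{lem:Bernstein} for $e$ and $b$. The powers of $B$ cancel, and we obtain
\begin{equation}\label{eq:ulocal}
\|u\|_{s,t}\le C\,\E\bigl[w(X)(1+d(t))^{-4}\bigr].
\end{equation}
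In particular, $\int\|u\|_{s,t}\,dt\le C\E Y^{1+\gamma}\le C$.

Let $r\ge1$ and $|\xi|=1/r$. We use $\int u=0$, then~\eqref{eq:ulocal} with $1+|t|\le Y(1+d(t))$, and then~\eqref{eq:moment}:
$$
|\hat u(\xi)|\le C\int\min\Bigl\{1,\frac{1+|t|}r\Bigr\}\|u\|_{s,t}\,dt\le C\,\E\bigl[Y^{1+\gamma}\min\{1,Y/r\}\bigr]\le\frac{Cr^\gamma}{a(r)}.
$$
By~\eqref{eq:phi}, this is~\eqref{eq:low} with $N\le C$. Define $g$ by~\eqref{eq:g}. Then $g\in C\tau(2B)\FF_{2B}$ by~\eqref{eq:g0} and Lemma~\ref{lem:Poisson}. Finally, $G_{T_1}b\le C$ by Lemma~\ref{lem:Green}, so
\[
Kf=G_{T_1}v\le G_{T_1}u+\kappa G_{T_1}b\le g-Kg+CB^{-1/2-s}.\qedhere
\]
\end{proof}

\section{Spectral gap of the chain of overshoots}\label{sec:gap}

In this section $\|\cdot\|$ is the norm of $L^2(\pi_+)$. We say that the chain has a {\it spectral gap} if $\|K^nf-\pi_+(f)\|\le Ce^{-cn}\|f\|$ for all $f\in L^2(\pi_+)$ and $n\in\N$.

\begin{theorem}\label{thm:gap}
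Let $X_1$ be non-arithmetic and satisfy~\eqref{eq:A}. The chain of overshoots has a spectral gap if and only if Cram\'er's condition~\eqref{eq:Cramer} holds.
\end{theorem}

We need an $L^2$ version of Theorem~\ref{thm:Ritt}, and a Hardy-type inequality for the low frequencies.

\begin{lemma}\label{lem:RittL2}
For $n\in\N$ and $f\in L^2(\pi_+)$, we have $\|K^{n+1}f-K^{n+2}f\|\le C\|f\|/n$.
\end{lemma}

\begin{lemma}\label{lem:Hardy}
Put $h(y):=(1+|y|)a(1+|y|)$. Every real function $q$ with $\int q^2h<\infty$ is integrable and satisfies
$$
\int_{-1}^1\frac{|\hat q(\xi)-\hat q(0)|^2}{|1-\varphi(\xi)|}\,d\xi\le C\int q(y)^2h(y)\,dy.
$$
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{thm:gap}]
\underline{Necessity.} If~\eqref{eq:Cramer} fails, then $\varphi(\xi_k)\to1$ along some $\xi_k\to\infty$, as noted after Theorem~\ref{thm:rate}. Put $f_k(y):=e^{i\xi_ky}$. For a fixed $n$, finiteness of $T_n$ implies that $e^{i\xi_k(O_n-S_0)}\to1$ in probability, so $\|K^nf_k-f_k\|\to0$. We have $\|f_k\|=1$, and $\pi_+(f_k)\to0$ by the Riemann--Lebesgue lemma. Hence there is no spectral gap.

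\underline{Sufficiency.} Let $f$ be real and bounded, with $\pi_+(f)=0$ and $\|f\|=1$. Define $v$ by~\eqref{eq:v}. We have $\E\int_0^Xf^2=\int V(f^2)=1/c_1$ and $\P(|X_1|\ge|y|)\le C/h(y)$. So the Cauchy--Schwarz inequality gives
$$
\int\|v\|_{0,t}\,dt\le C\,\E\Bigl[(X+2)\int_0^Xf^2\Bigr]^{1/2}\le C,\qquad\int v^2h\le\int h\,V1\cdot V(f^2)\le C,
$$
where the square root is taken inside the expectation.

For $k\in\N$, put $u_k:=v*(\rho_k-\rho_{1/k})$. Then $|\hat u_k|\le|\hat v|$, the function $\hat u_k$ vanishes near zero, and $u_k\to v$ in $L^1(\R)$. Define $g=g_0+g_1$ by~\eqref{eq:g} with $u=u_k$. Since $\tau$ is bounded, Lemma~\ref{lem:Poisson} with $s=0$ gives $\sup_t\|g_1\|_{0,t}\le C$, and so $\|g_1\|\le C$.

To bound $g_0$, take a real $\psi$ with $\|\psi\|=1$, and let $q$ be the Lebesgue density of the signed measure $\psi\,d\pi_+$. Then $\int q^2h\le C$. By Lemma~\ref{lem:Hardy} applied to $v$ and $q$,
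$$
|\pi_+(g_0\psi)|\le\int_{-1}^1\frac{|\hat v(\xi)|\,|\hat q(\xi)-\hat q(0)|}{|1-\varphi(\xi)|}\,d\xi\le C.
$$
Thus $\|g\|\le C$ uniformly in $k$. Lemmas~\ref{lem:Poisson} and~\ref{lem:RittL2} now give $\|K^{n+1}G_{T_1}u_k\|\le C/n$.

It remains to let $k\to\infty$. Let $\lambda$ be the Lebesgue measure, and let $\Pi$ be the transition kernel of the walk with the up-crossing steps removed. The invariance of $\lambda$ for the walk reads $c_1\lambda=\pi_++c_1\lambda\Pi$. Iterating, we get
$$
c_1\lambda\ge\sum_{j\ge0}\pi_+\Pi^j=\int G_{T_1}(x,\cdot)\,\pi_+(dx).
$$
Hence $G_{T_1}u_k\to G_{T_1}v=Kf$ in $L^1(\pi_+)$, and $\|K^{n+2}f\|\le C/n$ by Fatou's lemma. By density, a power of $K$ has norm less than $1$ on the functions of zero mean.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:RittL2}]
We use the factorization of~\cite[Section~2.4]{MV}. Namely, $K=PQ$, where the Markov kernels
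$$
P(x,dy):=\P_x(-S_{T_1-1}\in dy)\qquad\text{and}\qquad Q(x,dy):=\P(X_1-x\in dy\,|\,X_1\ge x)
$$
are both reversible with respect to $\pi_+$. Then $K^nP=(PQ)^nP$ is reversible too. So for the signed kernel $M_n:=(K^n-K^{n+1})P$, the measure $\pi_+(dx)M_n(x,dy)$ is symmetric, and hence so is its total variation $\pi_+(dx)|M_n|(x,dy)$.

By Lemma~\ref{lem:Green}, $Pw=G_{T_1}(wV1)\le G_{T_1}W\le Cw$. Theorem~\ref{thm:Ritt} then gives $|M_n|w\le Cw/n$. By Schur's test with the weight $w$, the norm of $M_n$ on $L^2(\pi_+)$ is at most $C/n$. Finally, $K^{n+1}-K^{n+2}=M_nQ$, and $Q$ is a contraction.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:Hardy}]
Integrability follows from $\int1/h<\infty$. By~\eqref{eq:scaling} and~\eqref{eq:phi}, for $0<|\xi|\le1$,
$$
\frac{|e^{-i\xi y}-1|}{\sqrt{|1-\varphi(\xi)|\,h(y)}}\le Ck(|\xi y|),\qquad\text{where }k(u):=\min\{1,u^{-(1+\beta)/2}\}.
$$
We have $\int_0^\infty k(u)u^{-1/2}du<\infty$. By Schur's test with the weight $|y|^{-1/2}$, the kernel $k(|\xi y|)$ defines a bounded operator on $L^2(\R)$. Apply it to $|q|\sqrt h$.
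\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Entrances into an interval}
Fix $\ell>0$. The positions at which the walk enters $[0,\ell]$ from its complement form a Markov chain, whose stationary density on $[0,\ell]$ is proportional to $\P(y-X_1\notin[0,\ell])$; see~\cite[Section~5.1]{MV}. Theorems~\ref{thm:rate} and~\ref{thm:Ritt} hold for this chain too. In the proofs, let $L_k$ count the entrances, and put
$$
Vf(y):=\I(y\notin[0,\ell])\,\E[f(y+X_1);y+X_1\in[0,\ell]].
$$
In~\eqref{eq:v}, the interval $[-X,0)$ is replaced by another interval, contained in $[-|X_1|,\ell+|X_1|]$, and the event in the definition of $W$ becomes $\{|X_1|\ge|y|-\ell\}$. In Lemma~\ref{lem:escape} and the exchange of blocks, the walk is required to stay on one side of the interval. The increasing order of increments now gives at most two entrances, so we need~\eqref{eq:access} with $3$ in place of $2$. This follows from topological recurrence of the walk and compactness.

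\subsection{Open questions}
Our results do not cover all walks of zero mean, and the tail condition in~\eqref{eq:A} cannot simply be deleted. For example, let $X_1$ have a symmetric density and $\P(X_1>r)\sim1/(r\log^2r)$. The rescaled walk converges to a Cauchy process, so for a fixed $n$ the laws of $\log(O_n/x)$ under $\P_x$ are tight as $x\to\infty$. The tail of $\pi_+$ is slowly varying. Therefore, for the stationary chain, $\P(O_n>A\,|\,O_0>A)\to1$ as $A\to\infty$. Thus there is no spectral gap, although~\eqref{eq:Cramer} holds. We expect that a rate for such walks must also account for the time needed to descend from a large overshoot.

Under~\eqref{eq:A}, two gaps remain. The first is the factor $R^\eta$ in Theorem~\ref{thm:rate}(a), which comes from the restriction $s<1/2$ and the doubling of the spectrum in Proposition~\ref{prop:Poisson}. The second concerns the converse to Corollary~\ref{cor}(a): by Theorem~\ref{thm:rate}(b), exponential decay of $\Delta_n(x)$ implies $\tau(R)=O(\log R)$, which is weaker than~\eqref{eq:Cramer}.

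\begin{conj}
Theorem~\ref{thm:rate}{\rm(a)} holds with $\eta=0$. Moreover, if $\sup_x\Delta_n(x)/w(x)$ decays exponentially, then~\eqref{eq:Cramer} holds.
\end{conj}

\end{document}
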